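\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,cite}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pout}{P_{\mathrm{out}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Qiso}{\mathbf{Q}_{\mathrm{iso}}}

\title{Telatar's Outage Conjecture Holds at All Rates above an Explicit SNR for MIMO Channels with $n_T\le n_R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1999, Telatar conjectured that the outage probability of a multiple-input multiple-output (MIMO) Rayleigh fading channel is minimized by spreading the power equally over a subset of the transmit antennas. The conjecture has been proved for one receive antenna, and a counterexample has been reported for two transmit antennas. We prove it for any $n_T$ transmit and $n_R\ge n_T$ receive antennas, at every rate, whenever the signal-to-noise ratio (SNR) is at least $n_T/(n_R-n_T+1)$. The isotropic input is then the unique minimizer. The proof uses an equivalent channel for a single transmit antenna, whose eigenvectors do not depend on the fading of that antenna and whose mode gains are independent chi-square variables. Furthermore, we show that the isotropic input is suboptimal at some rate if the SNR is at most $n_T/(36n_R)$, so the threshold has the right order for $n_R\ge 2n_T-2$. Below the threshold, we prove the conjecture up to an explicit outage level. For the $2\times2$ channel, this covers every SNR and all outage levels up to $13\%$. Finally, we bound the number of active antennas from below for arbitrary arrays.
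\end{abstract}

\section{Introduction}
Multiple antennas greatly increase the rates that a fading channel can support~\cite{Telatar,Foschini}. If the channel is constant during a codeword and unknown to the transmitter, performance is measured by the outage probability, minimized over the input covariance. For independent identically distributed (i.i.d.) Rayleigh fading, the isotropic covariance maximizes the \emph{mean} mutual information by concavity. This argument does not apply to the outage probability. Telatar~\cite{Telatar} conjectured that the optimum allocates equal power to some of the antennas and switches off the others.

Most work on this question concerns one receive antenna, where it is a problem about weighted sums of gamma variables~\cite{Bock,Szekely}. Jorswieck and Boche~\cite{JB} solved that case for small and for large SNR at a given rate, and studied the MIMO case in the limits of small and large SNR. Abbe, Huang and Telatar~\cite{AHT} then proved the conjecture for one receive antenna in full. For several receive antennas, the isotropic input is optimal on the exponential scale of the diversity-multiplexing tradeoff~\cite{ZT}, but that scale does not distinguish between full-rank covariances. Li, Yan and Gu~\cite{LYG} report a counterexample with two transmit antennas. The question is therefore where the conjecture holds. To our knowledge, it has not been proved at all rates for any fixed SNR with $n_T,n_R\ge2$.

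The obstacle is that the eigenvalues of a MIMO channel are dependent and its eigenvectors are random. Sezgin and Oechtering~\cite{SO} removed both difficulties for quasi-orthogonal space-time block codes (QSTBC). Their equivalent channel has constant eigenvectors, and its eigenvalues are independent chi-square variables because they are quadratic forms in mutually orthogonal projectors. They did not consider the choice of the covariance. We use a similar description of the uncoded channel, one antenna at a time. Let $\rho$ denote the SNR. Our main contributions are the following.
\begin{itemize}
\item For $n_T\le n_R$ and $\rho\ge n_T/(n_R-n_T+1)$, the isotropic input is the unique minimizer of the outage probability at every rate (Theorem~\ref{th:main}).
\item This statement is false for $\rho\le n_T/(36n_R)$ (Proposition~\ref{pr:converse}).
\end{itemize}
We complement these results with
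\begin{itemize}
\item a proof of the conjecture for $n_T\le n_R$ at every SNR, up to an explicit outage level (Corollary~\ref{co:allsnr});
\item lower bounds on the rank of the optimal covariance, which also hold for $n_T>n_R$ (Proposition~\ref{pr:rank}).
\end{itemize}
We do not determine the optimal covariance in all cases. For $n_T>n_R\ge2$, and for SNR below the threshold, we determine it only at sufficiently low rates.

Section~\ref{sec:model} introduces the model. Section~\ref{sec:equiv} describes the equivalent channel and derives an inequality for moving power between two antennas. Section~\ref{sec:perf} applies it to the outage probability, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{System model}\label{sec:model}
We consider $n_T\ge2$ transmit and $n_R\ge2$ receive antennas, related by
\begin{equation}\nonumber
\mathbf{y}=\bH\mathbf{x}+\mathbf{n}.
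\end{equation}
The $n_R\times n_T$ matrix $\bH=[\bh_1,\dots,\bh_{n_T}]$ and the noise $\mathbf{n}$ have i.i.d. $\mathcal{CN}(0,1)$ entries. Only the receiver knows $\bH$. The input covariance satisfies $\bQ\succeq0$ and $\tr\bQ\le\rho$. Rates are in nats, and $R>0$ throughout. The mutual information and the outage probability are
\begin{equation}\nonumber
I(\bQ)=\log\det(\bI+\bH\bQ\bH^H),\qquad \Pout(\bQ,R)=\Pr[I(\bQ)<R].
\end{equation}
The law of $\bH$ is unitarily invariant, so we may take $\bQ=\mathrm{diag}(\bq)$ with $\bq=(q_1,\dots,q_{n_T})$, in any order. Telatar's conjecture states that $\Pout(\cdot,R)$ has a minimizer of the form
\begin{equation}\nonumber
\frac{\rho}{k}\,\mathrm{diag}(\underbrace{1,\dots,1}_{k},0,\dots,0).
\end{equation}
The case $k=n_T$ is the isotropic input $\Qiso=\bar q\,\bI$, with $\bar q=\rho/n_T$. We write
\begin{equation}\nonumber
\nu=n_R-n_T+1,\qquad \bX=\bI+\bH\bQ\bH^H,\qquad g_{jk}=\bh_j^H\bX^{-1}\bh_k.
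\end{equation}
Then $\partial I/\partial q_j=g_{jj}$. Finally, $f_k(s)=s^{k-1}e^{-s}/(k-1)!$ for $s\ge0$, extended by zero for $s<0$, is the gamma density, and $F_k$ is its distribution function.

\section{The equivalent channel}\label{sec:equiv}
\subsection{Eigenvalues and eigenvectors}
For QSTBC, the eigenvectors of the equivalent channel are fixed by the code~\cite{SO}. Here they are fixed by conditioning. We single out antenna~2 and set
\begin{equation}\nonumber
\bA=\bI+\sum_{j\ne2}q_j\bh_j\bh_j^H,\qquad \zeta=\bh_2^H\bA^{-1}\bh_2,\qquad x=1+q_2\zeta,
\end{equation}
so that $I=\log\det\bA+\log x$. The equivalent channel of antenna~2 is its channel after whitening the noise and the other antennas. The representation of $\zeta$ below is classical in the analysis of linear receivers, see~\cite{Gao}. Part~2 is the property that we exploit.

\begin{lemma}\label{le:equiv}
Let $n_T\le n_R$ and condition on the columns $\bh_j$, $j\ne2$. Almost surely there is an orthonormal basis $\mathbf{v}_1,\dots,\mathbf{v}_{n_R}$, not depending on $\bh_2$, such that $\bA^{-1}=\sum_a\mu_a\mathbf{v}_a\mathbf{v}_a^H$ with $0<\mu_a\le1$ and the following hold.
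\begin{enumerate}
\item We have $\zeta=\sum_a\mu_aE_a$, where the gains $E_a=|\mathbf{v}_a^H\bh_2|^2$ are i.i.d. exponential with mean one. The phases of $\mathbf{v}_a^H\bh_2$ are i.i.d. uniform and independent of the gains.
\item The $\nu$ modes $a\ge n_T$ satisfy $\mu_a=1$ and $\mathbf{v}_a^H\bh_1=0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The span of the columns $\bh_j$, $j\ne2$, has dimension $n_T-1$ and contains $\bh_1$. It is invariant under $\bA\succeq\bI$, and $\bA$ is the identity on its orthogonal complement. Take an eigenbasis of the span, followed by a basis of the complement. The coordinates of $\bh_2$ in this basis are i.i.d. $\mathcal{CN}(0,1)$.
\end{IEEEproof}

Thus the interference-free modes carry the largest weight, and they are orthogonal to antenna~1. We denote their total gain, and the whitened gain of antenna~1, by
\begin{equation}\nonumber
S=\sum_{a\ge n_T}E_a,\qquad \beta=\bh_1^H\bA^{-1}\bh_1 .
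\end{equation}

\subsection{Derivatives of the outage probability}
The next two lemmas hold for all $n_T,n_R\ge2$. Write $\bh_2=\sqrt{s}\,\mathbf{w}$ with $\|\mathbf{w}\|=1$. A \emph{weight} is a real function $Z$ of $(\bH,\bq)$ that is bounded in modulus by a polynomial in $\|\bH\|_F$, and is continuous in $(s,\bq)$ for almost every value of the remaining variables. A \emph{test function} is a smooth nondecreasing function $\varphi$ whose derivative has compact support.

\begin{lemma}\label{le:density}
For every weight $Z$ there is a function $p_Z(R,\bq)$, jointly continuous on the set where $q_2>0$, such that
\begin{equation}\label{eq:density}
\E[\chi(I)Z]=\int\chi(R)\,p_Z(R,\bq)\,dR
\end{equation}
for all bounded measurable $\chi$. If $Z>0$ for all $s>0$ and almost every value of the remaining variables, then $p_Z(R,\bq)>0$ for $R>0$. Moreover, $\Pout$ is continuously differentiable in $\bq\neq\mathbf{0}$, one-sidedly on the boundary, with
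\begin{equation}\label{eq:deriv}
\frac{\partial\Pout}{\partial q_j}=-p_{g_{jj}}(R,\bq)<0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{ap:density}.
\end{IEEEproof}

In particular, a minimizer of $\Pout$ exists, and every minimizer uses the full power.

\begin{lemma}\label{le:rotation}
If $q_2>q_1\ge0$, then for every test function $\varphi$
\begin{equation}\label{eq:rotation}
\E[\varphi'(I)(g_{11}-g_{22})]=(q_2-q_1)\,\E\big[\varphi'(I)g_{11}g_{22}-\varphi''(I)|g_{12}|^2\big].
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{ap:rotation}.
\end{IEEEproof}

\subsection{Power transfer between two antennas}
The term with $\varphi''$ in~(\ref{eq:rotation}) has no definite sign. Lemma~\ref{le:equiv} lets us remove it by integrating by parts in one interference-free mode.

\begin{theorem}\label{th:transfer}
Let $n_T\le n_R$ and $q_2>q_1\ge0$. For every $R>0$,
\begin{equation}\label{eq:transfer}
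\frac{\partial\Pout}{\partial q_2}-\frac{\partial\Pout}{\partial q_1}\ \ge\ (q_2-q_1)\Big(1-\frac{1}{\nu q_2}\Big)\,p_{\beta S/x}(R,\bq),
\end{equation}
and $p_{\beta S/x}(R,\bq)>0$. Hence moving power from an antenna with more than $1/\nu$ to a weaker antenna strictly reduces the outage probability, at all rates simultaneously.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:transfer}.
\end{IEEEproof}

\begin{example}
Let $n_T=2$ and $q_1=0$. Then $\bA=\bI$, $\zeta$ has density $f_{n_R}$, and $\E[E_a\,|\,\zeta]=\zeta/n_R$. Integrating by parts in~(\ref{eq:modes}) of Appendix~\ref{ap:transfer} shows that the left side of~(\ref{eq:transfer}) is a positive multiple of
\begin{equation}\nonumber
1+(\nu q_2-1)\,\frac{e^R-1}{n_Rq_2}.
\end{equation}
If $\nu q_2<1$, this is negative for large $R$. So the constant $1/\nu$ in Theorem~\ref{th:transfer} is sharp for two transmit antennas.
\end{example}

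\section{Performance analysis}\label{sec:perf}
\subsection{Outage probability above the SNR threshold}
\begin{theorem}\label{th:main}
Let $n_T\le n_R$ and
\begin{equation}\label{eq:threshold}
\rho\ \ge\ \frac{n_T}{n_R-n_T+1}.
\end{equation}
Then for every $R>0$ and every $\bQ\succeq0$ with $\tr\bQ\le\rho$ and $\bQ\ne\Qiso$,
\begin{equation}\nonumber
\Pout(\Qiso,R)<\Pout(\bQ,R).
\end{equation}
\end{theorem}
\begin{IEEEproof}
By~(\ref{eq:deriv}), it suffices to treat diagonal $\bQ\ne\Qiso$ with trace $\rho$. After relabeling, $q_1<\bar q<q_2$. Move power from antenna~2 to antenna~1 until one of them reaches $\bar q$. Before the endpoint we have $q_1<\bar q<q_2$, and~(\ref{eq:threshold}) gives $\nu q_2>\nu\bar q\ge1$. By Theorem~\ref{th:transfer}, the outage probability strictly decreases. Each such step increases the number of entries equal to $\bar q$, so we arrive at $\Qiso$ after at most $n_T-1$ steps.
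\end{IEEEproof}

\begin{corollary}
Under the assumptions of Theorem~\ref{th:main}, $I(\Qiso)$ stochastically dominates $I(\bQ)$. Consequently, $\Qiso$ attains the outage capacity at every outage level and maximizes the throughput $R(1-\Pout)$. It also minimizes the outage probability of a codeword spanning several independently fading blocks, among covariances fixed in advance with trace at most $\rho$ in each block.
\end{corollary}
\begin{IEEEproof}
Dominance is the statement of the theorem, and it is preserved under sums of independent variables.
\end{IEEEproof}

\subsection{Outage probability below the SNR threshold}
\subsubsection{Necessity of a threshold}
Condition~(\ref{eq:threshold}) cannot be dropped from Theorem~\ref{th:main}.

\begin{proposition}\label{pr:converse}
If $n_T\le n_R$ and $\rho\le n_T/(36n_R)$, then $\Qiso$ does not minimize $\Pout(\cdot,R)$ for some $R$.
\end{proposition}
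\begin{IEEEproof}
See Appendix~\ref{ap:converse}.
\end{IEEEproof}

For $n_R\ge2n_T-2$, the right side of~(\ref{eq:threshold}) is at most $2n_T/n_R$. In this range the threshold is therefore optimal up to an absolute factor.

\subsubsection{Low outage levels}
Let $N=n_Tn_R$, and let $\xi_N$ be the positive solution of
\begin{equation}\label{eq:xi}
\xi=\sum_{j=0}^{N-1}\frac{(N-1)!}{(N-1-j)!}\,\xi^{-j}.
\end{equation}
It is unique because the right side decreases in $\xi$. At $\xi=N/2$ the terms with $j\le N/2$ are at least one, and at $\xi=N$ all terms are at most one. Hence $N/2\le\xi_N\le N$.

\begin{theorem}\label{th:low}
For arbitrary $n_T$ and $n_R$, the input $\Qiso$ minimizes $\Pout(\cdot,R)$ whenever $e^R-1\le\xi_N\,\rho/n_T$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:low}.
\end{IEEEproof}

\begin{corollary}\label{co:allsnr}
Let $n_T\le n_R$ and
\begin{equation}\nonumber
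\varepsilon(n_T,n_R)=F_N\Big(n_T\,\nu\,\big[(1+\xi_N/\nu)^{1/n_T}-1\big]\Big).
\end{equation}
At every SNR, $\Qiso$ minimizes $\Pout(\cdot,R)$ whenever $\Pout(\Qiso,R)\le\varepsilon(n_T,n_R)$.
\end{corollary}
\begin{IEEEproof}
If $\bar q\ge1/\nu$, apply Theorem~\ref{th:main}. Now let $\bar q<1/\nu$. The arithmetic-geometric mean inequality gives $I(\Qiso)\le n_T\log(1+\bar q\|\bH\|_F^2/n_T)$, and $\|\bH\|_F^2$ has density $f_N$. If $e^R-1>\xi_N\bar q$, it follows that
\begin{equation}\nonumber
\Pout(\Qiso,R)>F_N\Big(\frac{n_T}{\bar q}\big[(1+\xi_N\bar q)^{1/n_T}-1\big]\Big)\ge\varepsilon(n_T,n_R),
\end{equation}
because the argument of $F_N$ decreases in $\bar q$ by concavity. This contradicts the assumption, so Theorem~\ref{th:low} applies.
\end{IEEEproof}

\subsection{Number of active antennas}
The next result needs no condition on the SNR or on the ratio of $n_T$ to $n_R$.

\begin{proposition}\label{pr:rank}
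Let $k$ be the rank of a minimizer of $\Pout(\cdot,R)$. Then
\begin{enumerate}
\item $k\ge\min\{n_T,\ n_R\,\rho/(1+\rho)\}$ for every $R$;
\item $k=n_T$ if $R<n_R\log(1+\rho)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{ap:rank}.
\end{IEEEproof}

By Jensen's inequality, $n_R\log(1+\rho)$ exceeds the ergodic capacity. Switching off antennas is therefore never optimal at rates up to the ergodic capacity.

\subsection{Numerical values}
The following table evaluates the threshold~(\ref{eq:threshold}).
\begin{center}
\begin{tabular}{c|cccccc}
$(n_T,n_R)$ & $(2,2)$ & $(4,4)$ & $(8,8)$ & $(2,4)$ & $(4,8)$ & $(8,64)$\\ \hline
threshold in dB & $3.0$ & $6.0$ & $9.0$ & $-1.8$ & $-1.0$ & $-8.5$
\end{tabular}
\end{center}
Substitution in~(\ref{eq:xi}) gives $\xi_4>2.9$ and $\xi_8>5.8$. Hence $\varepsilon(2,2)>F_4(1.949)>0.13$ and $\varepsilon(2,4)>F_8(4.27)>0.06$. In particular, the isotropic input attains the $10\%$ outage capacity of the $2\times2$ channel at every SNR. The level $\varepsilon(n_T,n_R)$ becomes very small for large arrays, but it is needed only below the threshold.

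\section{Conclusion}\label{sec:concl}
We proved Telatar's conjecture at all rates for $n_T\le n_R$ and $\rho\ge n_T/(n_R-n_T+1)$, and at every SNR for such arrays up to an explicit outage level. The central step is Theorem~\ref{th:transfer}. It uses a description of the equivalent channel by fixed eigenvectors and independent chi-square gains, resembling that of QSTBC, for a single antenna of the uncoded channel.

Two questions remain open. For nearly square arrays, there is a gap of order $n_T$ between the SNR thresholds of Theorem~\ref{th:main} and Proposition~\ref{pr:converse}. For $n_T>n_R\ge2$, there are no interference-free modes, and beyond the rates of Theorem~\ref{th:low} we obtain only the rank of the optimal covariance, or a bound on it.

\appendices
\section{Proof of Lemma~\ref{le:density}}\label{ap:density}
The variable $s=\|\bh_2\|^2$ has density $f_{n_R}$ and is independent of $\mathbf{w}$ and of the other columns. Put $\mu=\mathbf{w}^H\bA^{-1}\mathbf{w}$, so that $1/\tr\bA\le\mu\le1$ and $I=\log\det\bA+\log(1+q_2\mu s)$. The equation $I=R$ has the solution
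\begin{equation}\nonumber
s(R)=\frac{e^R/\det\bA-1}{q_2\mu}.
\end{equation}
Changing variables from $s$ to $R$ gives~(\ref{eq:density}) with
\begin{equation}\nonumber
p_Z(R,\bq)=\E\Big[Z\big|_{s=s(R)}\;f_{n_R}(s(R))\;\frac{e^R}{q_2\,\mu\det\bA}\Big],
\end{equation}
where the integrand is zero if $s(R)\le0$. Since $n_R\ge2$, the function $f_{n_R}$ is continuous on the real line, and its product with any polynomial is bounded. The integrand is thus continuous in $(R,\bq)$ and, locally uniformly, bounded by a polynomial in the norms of the other columns. Dominated convergence gives the continuity of $p_Z$. For $R>0$, the event $\det\bA<e^R$ has positive probability and implies $s(R)>0$. This gives the positivity statement.

For a test function $\varphi$ we have
\begin{equation}\nonumber
\frac{\partial}{\partial q_j}\E[\varphi(I)]=\E[\varphi'(I)g_{jj}]=\int\varphi'(R)\,p_{g_{jj}}(R,\bq)\,dR .
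\end{equation}
Integrate this identity along a segment on which $q_2>0$, and let $\varphi$ tend to the indicator function of $(R,\infty)$. Since $I$ has a density and $p_{g_{jj}}$ is jointly continuous, we obtain~(\ref{eq:deriv}). Any antenna with positive power can take the role of antenna~2, so the formula holds for all $\bq\ne\mathbf{0}$.

\section{Proof of Lemma~\ref{le:rotation}}\label{ap:rotation}
Let $d=q_2-q_1$, let $\mathbf{e}_j$ be the unit vectors, and put $\mathbf{B}=e^{i\alpha}\mathbf{e}_1\mathbf{e}_2^H+e^{-i\alpha}\mathbf{e}_2\mathbf{e}_1^H$. Consider
\begin{equation}\nonumber
\bQ(\tau)=\bQ+d\sin^2\!\tau\,(\mathbf{e}_1\mathbf{e}_1^H-\mathbf{e}_2\mathbf{e}_2^H)+d\sin\tau\cos\tau\,\mathbf{B}.
\end{equation}
Its leading $2\times2$ block has trace $q_1+q_2$ and determinant $q_1q_2$. Hence $\bQ(\tau)$ is unitarily equivalent to $\bQ$, and $\E[\varphi(I(\bQ(\tau)))]$ does not depend on $\tau$. With $\mathbf{G}=(g_{jk})$, the first two derivatives of $I(\bQ(\tau))$ at $\tau=0$ are
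\begin{align}
\dot I&=d\,\tr(\mathbf{GB})=2d\,\mathrm{Re}(e^{i\alpha}g_{21}),\nonumber\\
\ddot I&=2d(g_{11}-g_{22})-d^2\tr(\mathbf{GBGB})\nonumber\\
&=2d(g_{11}-g_{22})-2d^2\big(g_{11}g_{22}+\mathrm{Re}(e^{2i\alpha}g_{21}^2)\big).\nonumber
\end{align}
Since $\bX\succeq\bI$ along the path, the derivatives are bounded by polynomials in $\|\bH\|_F$, and we may differentiate under the expectation. This gives $\E[\varphi''(I)\dot I^2+\varphi'(I)\ddot I]=0$. Averaging over $\alpha\in\{0,\pi/2\}$ replaces $\dot I^2$ by $2d^2|g_{12}|^2$ and removes the term with $g_{21}^2$. Division by $2d$ yields~(\ref{eq:rotation}).

\section{Proof of Theorem~\ref{th:transfer}}\label{ap:transfer}
Fix a test function $\varphi$ and condition on the columns $\bh_j$, $j\ne2$. Until the last step, expectations are conditional.

We first express the right side of~(\ref{eq:rotation}) through the equivalent channel. Put $\eta=|\bh_1^H\bA^{-1}\bh_2|^2$. The matrix inversion lemma for $\bX=\bA+q_2\bh_2\bh_2^H$ gives
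\begin{equation}\nonumber
g_{11}=\beta-\frac{q_2\eta}{x},\qquad g_{22}=\frac{\zeta}{x},\qquad |g_{12}|^2=\frac{\eta}{x^2}.
\end{equation}
Define
\begin{equation}\nonumber
U(\zeta)=\frac{\varphi'(\log\det\bA+\log x)}{x}\ge0,\qquad\text{so that}\qquad U'(\zeta)=q_2\,\frac{\varphi''(I)-\varphi'(I)}{x^2}.
\end{equation}
Using $q_2\zeta=x-1$, we obtain
\begin{equation}\nonumber
\varphi'(I)g_{11}g_{22}-\varphi''(I)|g_{12}|^2=(\beta\zeta-\eta)\,U(\zeta)-\frac{\eta}{q_2}\,U'(\zeta).
\end{equation}
Let $b_a=\mu_a|\mathbf{v}_a^H\bh_1|^2$. By Lemma~\ref{le:equiv}, $b_a=0$ for $a\ge n_T$, and $\beta=\sum_{a<n_T}b_a$. Averaging over the phases leaves $\zeta$ unchanged and replaces $\eta$ by $\sum_{a<n_T}b_a\mu_aE_a$. Therefore
\begin{equation}\label{eq:modes}
\E\big[\varphi'(I)g_{11}g_{22}-\varphi''(I)|g_{12}|^2\big]
=\sum_{a<n_T}b_a\Big(\E[(\zeta-\mu_aE_a)U(\zeta)]-\frac{1}{q_2}\,\E[\mu_aE_aU'(\zeta)]\Big).
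\end{equation}

Fix $a<n_T$ and let $c=n_R$, so that $c\ne a$ and $\mu_c=1$. We use three estimates.

First, $\zeta-\mu_aE_a\ge S$ and $U\ge0$, so
\begin{equation}\label{eq:e1}
\E[(\zeta-\mu_aE_a)U(\zeta)]\ge\E[S\,U(\zeta)].
\end{equation}

Second, for every $\zeta_0\ge0$,
\begin{equation}\nonumber
\int_0^\infty U'(\zeta_0+y)e^{-y}dy=\int_0^\infty U(\zeta_0+y)e^{-y}dy-U(\zeta_0)\le\int_0^\infty U(\zeta_0+y)e^{-y}dy.
\end{equation}
Applying this to $y=E_c$, with the other gains fixed, gives
\begin{equation}\label{eq:e2}
\E[\mu_aE_aU'(\zeta)]\le\E[\mu_aE_aU(\zeta)].
\end{equation}

Third, condition on $\sigma=\mu_aE_a+E_c$ and on the gains with index other than $a$ and $c$. This fixes $\zeta$. The variable $y=\mu_aE_a$ then has a density on $[0,\sigma]$ proportional to $e^{-(1/\mu_a-1)y}$. This density is nonincreasing because $\mu_a\le1$. The conditional mean of $y$ is thus at most $\sigma/2$, and that of $E_c$ is at least $\sigma/2$. Since the $\nu$ interference-free modes enter $\zeta$ symmetrically,
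\begin{equation}\label{eq:e3}
\E[\mu_aE_aU(\zeta)]\le\E[E_cU(\zeta)]=\frac1\nu\,\E[S\,U(\zeta)].
\end{equation}

By~(\ref{eq:e1})--(\ref{eq:e3}), the right side of~(\ref{eq:modes}) is at least $\beta\,(1-1/(\nu q_2))\,\E[S\,U(\zeta)]$. We now average over the other columns and use Lemma~\ref{le:rotation}:
\begin{equation}\nonumber
\E[\varphi'(I)(g_{11}-g_{22})]\ge(q_2-q_1)\Big(1-\frac1{\nu q_2}\Big)\E\Big[\varphi'(I)\,\frac{\beta S}{x}\Big].
\end{equation}
The function $\beta S/x$ is a weight, since $S$ is the squared distance from $\bh_2$ to the span of the other columns and $0\le\beta S/x\le\|\bh_1\|^2\|\bh_2\|^2$. It also satisfies the positivity condition of Lemma~\ref{le:density}. As $\varphi'$ is an arbitrary nonnegative smooth function with compact support, the same inequality holds between the continuous functions $p_{g_{11}}-p_{g_{22}}$ and $p_{\beta S/x}$ at every $R$. Together with~(\ref{eq:deriv}), this is~(\ref{eq:transfer}).

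\section{Proof of Proposition~\ref{pr:converse}}\label{ap:converse}
Let $k=\lfloor n_T/2\rfloor$. Let $\bQ$ give power $2\bar q$ to $k$ antennas, zero to $k$ others, and $\bar q$ to the remaining one if $n_T$ is odd. Put $\theta=1/(5\bar q)$ and $\bW=\bH\bQ\bH^H$. We show that $\E[e^{\theta I(\bQ)}]>\E[e^{\theta I(\Qiso)}]$.

From $\log(1+\lambda)\le\lambda$ we get
\begin{equation}\nonumber
\log\E[e^{\theta I(\Qiso)}]\le-n_Tn_R\log(1-\theta\bar q).
\end{equation}
For $\bQ$ we use $I(\bQ)\ge\tr\bW-\frac12\tr\bW^2$. Tilting the law of $\bH$ by $e^{\theta\tr\bW}$ gives $\bW$ the law that belongs to the powers $\tilde q_j=q_j/(1-\theta q_j)\le\frac53q_j$. Jensen's inequality under the tilted law $\tilde\E$ yields
\begin{equation}\nonumber
\log\E[e^{\theta I(\bQ)}]\ge-n_R\sum_j\log(1-\theta q_j)-\frac\theta2\,\tilde\E[\tr\bW^2].
\end{equation}
We have $\sum_jq_j^2\le5k\bar q^2$ and $(\sum_jq_j)^2=n_T^2\bar q^2\le3kn_R\bar q^2$. Hence
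\begin{equation}\nonumber
\tilde\E[\tr\bW^2]=n_R^2\sum_j\tilde q_j^2+n_R\Big(\sum_j\tilde q_j\Big)^2\le\frac{200}{9}\,k\,n_R^2\,\bar q^2 .
\end{equation}
Combining these bounds with $n_R\bar q\le1/36$ gives
\begin{equation}\nonumber
\log\E[e^{\theta I(\bQ)}]-\log\E[e^{\theta I(\Qiso)}]\ge k\,n_R\Big(\log\frac{16}{15}-\frac{20}{9}\,n_R\bar q\Big)\ge k\,n_R\Big(\frac1{16}-\frac5{81}\Big)>0.
\end{equation}
So $I(\Qiso)$ does not stochastically dominate $I(\bQ)$. That is, $\Pout(\bQ,R)<\Pout(\Qiso,R)$ for some $R$.

\section{Proof of Theorem~\ref{th:low}}\label{ap:low}
We condition on the direction of the channel, a standard device for sums of gamma variables. Write $\bH=\sqrt{s}\,\boldsymbol{\Omega}$ with $\|\boldsymbol{\Omega}\|_F=1$. Then $s$ has density $f_N$ and is independent of $\boldsymbol{\Omega}$. Define
\begin{equation}\nonumber
\psi(\bQ)=\sup\{y>0:\ \log\det(\bI+\boldsymbol{\Omega}\bQ\boldsymbol{\Omega}^H/y)\ge R\},
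\end{equation}
with $\psi(\bQ)=0$ if the set is empty. The function $\psi$ is nonnegative, monotone and positively homogeneous, and the set $\{\psi\ge1\}$ is convex. Hence $\psi$ is concave. With $\Lambda(y)=F_N(1/y)$ and $\Lambda(0)=1$, we have
\begin{equation}\nonumber
\Pout(\bQ,R)=\E[\Lambda(\psi(\bQ))].
\end{equation}

Fix $\boldsymbol{\Omega}$ and put $y_0=\psi(\Qiso)$ and $\xi=1/y_0$. Since $\det(\bI+\mathbf{M})\ge1+\tr\mathbf{M}$ for $\mathbf{M}\succeq0$, we have $\xi\le(e^R-1)/\bar q\le\xi_N$. Let $\ell$ be the tangent to $\Lambda$ at $y_0$. We claim that $\Lambda\ge\ell$ on $[0,\infty)$.

The derivative $\Lambda'(y)=-y^{-2}f_N(1/y)$ shows that $\Lambda$ is concave on $[0,1/(N+1)]$ and convex on $[1/(N+1),\infty)$. The second interval contains $y_0$, because $\xi_N\le N$. So $\Lambda\ge\ell$ there. Furthermore, $\ell(0)=F_N(\xi)+\xi f_N(\xi)$, and the right side of~(\ref{eq:xi}) equals $(1-F_N(\xi))/f_N(\xi)$. Thus $\xi\le\xi_N$ gives $\ell(0)\le1=\Lambda(0)$. The inequality $\Lambda\ge\ell$ now holds at both ends of the first interval, and by concavity on all of it.

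Let $\tr\bQ=\rho$, and let $\mathbf{V}$ be a Haar distributed unitary matrix independent of $\bH$. Then $\E[\mathbf{V}\bQ\mathbf{V}^H]=\Qiso$, so $\E_{\mathbf{V}}[\psi(\mathbf{V}\bQ\mathbf{V}^H)]\le y_0$ by concavity. Since $\ell$ is affine and decreasing,
\begin{equation}\nonumber
\E_{\mathbf{V}}[\Lambda(\psi(\mathbf{V}\bQ\mathbf{V}^H))]\ge\ell\big(\E_{\mathbf{V}}[\psi(\mathbf{V}\bQ\mathbf{V}^H)]\big)\ge\ell(y_0)=\Lambda(\psi(\Qiso)).
\end{equation}
Averaging over $\boldsymbol{\Omega}$ and using unitary invariance gives $\Pout(\bQ,R)\ge\Pout(\Qiso,R)$.

\section{Proof of Proposition~\ref{pr:rank}}\label{ap:rank}
Let $\bq$ be a minimizer with $k<n_T$ nonzero entries. Label the antennas so that $q_1=0$ and $q_2=\max_jq_j\ge\rho/k$.

For part~1, suppose that $k<n_R\rho/(1+\rho)$. Then $k+1\le n_R$ and $(n_R-k)q_2>1$. Apply Theorem~\ref{th:transfer} to the array formed by antenna~1 and the $k$ active antennas, for which $\nu=n_R-k$. Moving power from antenna~2 to antenna~1 strictly reduces $\Pout$, a contradiction.

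For part~2, note that $\bh_1$ is independent of $\bX$ and that $\sum_jq_jg_{jj}=n_R-\tr\bX^{-1}$. The arithmetic-geometric mean inequality gives $\tr\bX^{-1}\ge n_Re^{-I/n_R}$. So for every test function $\varphi$,
\begin{align}
\E\Big[\varphi'(I)\Big(\rho g_{11}-\sum_jq_jg_{jj}\Big)\Big]&=\E\big[\varphi'(I)\big((1+\rho)\tr\bX^{-1}-n_R\big)\big]\nonumber\\
&\ge n_R\,\E\big[\varphi'(I)\big((1+\rho)e^{-I/n_R}-1\big)\big].\nonumber
\end{align}
By Lemma~\ref{le:density}, the derivative of $\Pout$ along $(1-\tau)\bq+\tau\rho\,\mathbf{e}_1$ at $\tau=0$ is therefore at most
\begin{equation}\nonumber
-n_R\big((1+\rho)e^{-R/n_R}-1\big)\,p_1(R,\bq),
\end{equation}
where $p_1>0$ is the density of $I$. This is negative for $R<n_R\log(1+\rho)$, again a contradiction.

\end{document}
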